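\documentclass[fleqn,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\title{Liability by lottery:\\ Optimal technology-free rules for cascading disruptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    \noindent
    Firms in a supply network make hidden investments in reliability, and one firm's failure brings down all who depend on it.
    The liability rules known to induce efficient investment are computed from the firms' technologies, which a court or contract designer seldom knows.
    We determine what can be guaranteed without this knowledge.
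    For a chain of $n$ firms, the best worst-case ratio of equilibrium cost to first-best cost among deterministic rules is exactly $(1+\sqrt{4n-3})/2$.
    A lottery removes the dependence on~$n$.
    Before investing, each firm draws a uniformly random fraction, and it pays that fraction of the downstream losses it triggers.
    On every acyclic network, for all losses and technologies, the induced game is dominance solvable and expected total cost is at most twice the first-best.
    No lottery over rules guarantees less than two.
    If technologies are independent and private also among the firms, the same lottery stays within a factor four of a fully informed planner.
\end{abstract}

\section{Introduction} \label{SECT:intro}

When a supplier misses a delivery, its customers may miss theirs, and the losses further down can be far larger than the original one \citep{InoueTodo2019}.
A liability rule says who pays for these losses.
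It thereby also decides how much each firm spends on preventing them.
If the firm that starts the cascade pays too little, it neglects cheap precautions.
If it pays too much, a long line of firms spend heavily to protect an output that is not worth their combined expense.

\citet{GHS2024} resolve this tension for a chain of agents.
They show that investments are efficient exactly when the agent who starts a cascade pays each later loss discounted by the probability, under efficient investment, that it would otherwise have been avoided.
To write down such a rule one must know how every agent's reliability responds to her spending.
This is a demanding requirement, in particular as the spending itself is unobservable.
The obvious rule that needs no such knowledge is to let the disruptor pay for everything, and they show that its inefficiency is unbounded.
This leaves a basic question open:
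\emph{is there any liability rule that ignores the technologies and still keeps total cost within a constant factor of the first-best?}

We answer this question and find the best constant.
We keep all restrictions of the original model:
liabilities are non-negative, they add up to the realized losses, and agents who deliver pay nothing.
The agents are never asked to report anything.
Our positive results hold on every acyclic supply network in which agents need all of their inputs.
Our impossibility results hold already on chains.

The main result, Theorem~\ref{TH:lottery}, concerns the following lottery.
Before anyone invests, each agent $i$ draws a fraction $u_i$ uniformly from $[0,1]$, and the draws are announced.
If $i$ starts a cascade, she pays the loss from her own default and the fraction $u_i$ of each later loss.
Each later agent pays what remains of the loss from her own default.
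The induced game has a unique equilibrium, and its expected total cost is at most \emph{twice} the first-best, whatever the network, the losses, and the technologies.
The reason is that an agent rarely neglects a precaution that is very cheap, yet the chance that she does is proportional to its cost.
Along a chain these chances accumulate at the same rate as the spending.
Hence, investment tends to stop at about the point where the chain has spent what its output is worth, although the designer does not know where that point is.

Theorem~\ref{TH:optimal} shows that the factor two cannot be improved by any lottery over liability rules, however it depends on the losses and however it correlates the agents' liabilities.
Theorem~\ref{TH:deterministic} shows that randomization is necessary:
the best guarantee of a deterministic rule on a chain of $n$ agents is exactly $(1+\sqrt{4n-3})/2$.
It is attained by a fixed-fraction rule of the kind that \citet{GHK2024} derive from axioms.

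We in fact determine the whole trade-off between the two components of cost.
Suppose we want equilibrium cost to be at most $\alpha$ times the investments plus $\beta$ times the expected losses of any benchmark profile.
Table~\ref{TAB:summary} shows exactly when this is possible.

\begin{table}[!htb]
    \centering
    \begin{tabular}{lcc} \toprule
        & Attainable $(\alpha,\beta)$ & Best ratio to first-best \\ \midrule
        Deterministic rules, $n$ agents & $\alpha(\beta-1) \geq n-1$ & $(1+\sqrt{4n-3})/2$ \\
        Lotteries, uniformly in $n$ & $(\alpha-1)(\beta-1) \geq 1$ & $2$ \\ \bottomrule
    \end{tabular}
    \caption{Optimal technology-free guarantees, for $\alpha,\beta \geq 1$.}
    \label{TAB:summary}
\end{table}

Finally, the agents need not know each other's technologies either.
Theorem~\ref{TH:private} shows that, with independent private technologies, the same lottery stays within a factor four of a planner who sees them all.

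\medskip \noindent \emph{Related literature.}
The model is that of \citet{GHS2024}, who raise the extension to networks in their concluding remarks.
According to \citet{GHMR2026}, a later version of that work treats trees in which each agent has one customer.
\citet{GHMR2026} themselves study agents who choose the path along which a given shock propagates, with no investments in prevention.
The fixed-fraction rules are due to \citet{GHK2024}.
Our lottery randomizes over rules of this form, with a separate fraction for each agent.
That apportioning harm among several injurers distorts care is a long-standing theme in law and economics \citep{KornhauserRevesz1989,GuttelLeshem2014}, as is the conflict between balance and incentives in teams \citep{Holmstrom1982}.

Contracts for unknown technologies are studied by \citet{Carroll2015} and, for teams, by \citet{DaiToikka2022}.
\citet{Kambhampati2023} shows that the principal gains from randomizing in this setting, and \citet{PengTang2024} find optimal randomized contracts, including for teams.
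There, the objective is the principal's worst-case profit given some known actions.
We assume no known actions and compare total cost with the first-best.
This places us in the literature on designing sharing rules with a low price of anarchy \citep[e.g.,][]{ChenRoughgardenValiant2010}.
Closest in spirit is \citet{Anagnostides2026}, who design cost-oblivious payments for a budget-constrained principal.
They too find a square-root barrier for deterministic rules that randomization overcomes.
Their agents take observable actions that are substitutes, whereas ours make hidden investments that are complements.

Three ideas in the proofs have well-known precedents.
The two-parameter guarantee and its agent-by-agent verification resemble smoothness arguments \citep{Roughgarden2015}, in which randomization over a continuum also appears \citep{SyrgkanisTardos2013}.
The special case of a single loss and all-or-nothing precautions resembles the ski-rental problem \citep{Karlin1994}, and our lottery then behaves like a memoryless online algorithm \citep{RaghavanSnir1994}.
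Lastly, using Ramsey's theorem to impose symmetry is a standard device for lower bounds \citep{MoranSnirManber1985}.

\medskip \noindent \emph{Outline.}
Section~\ref{SECT:model} sets out the model, the fraction solutions, and the robustness criterion.
Section~\ref{SECT:game} solves the investment game (Proposition~\ref{PR:game}), proves the guarantee of the lottery (Theorem~\ref{TH:lottery}) and its optimality (Theorem~\ref{TH:optimal}), and then treats deterministic solutions (Theorem~\ref{TH:deterministic}) and private technologies (Theorem~\ref{TH:private}).
Section~\ref{SECT:conclusion} concludes.

\section{Preliminaries} \label{SECT:model}

\subsection{Model}

The \textbf{agents} $N = \{1,\dots,n\}$ are the nodes of a directed acyclic \textbf{network}.
An arc from $i$ to $j$ means that $j$ needs an input from~$i$.
We number the agents so that arcs run from lower to higher numbers.
Let $A(v)$ consist of agent $v$ and her \textbf{ancestors}, the agents with a path to~$v$.
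The \textbf{chain} is the network with $A(v) = \{1,\dots,v\}$.

Agent $i$ makes an unobservable investment $x_i \geq 0$.
She then \emph{fails} with probability $q_i(x_i) = 1 - p_i(x_i)$, independently of the others.
As in \citet{GHS2024}, the \textbf{technology} $p_i \colon \mathbb{R}_{\geq 0} \to [0,1]$ is strictly increasing, strictly concave, and differentiable for positive investments, with $p_i(0) = 0$ and infinite slope at zero.
Agent $v$ \emph{defaults} if some member of $A(v)$ fails, and her default causes the \textbf{loss} $\ell_v > 0$.
Only defaults are observed.
Thus, if an ancestor of $v$ defaults, nobody learns whether $v$ would have failed.

At the profile $x = (x_1,\dots,x_n)$, total investment and expected losses are
\[
    I(x) = \sum_i x_i
    \qquad \text{and} \qquad
    \Lambda(x) = \sum_v \Big( 1 - \prod_{j \in A(v)} p_j(x_j) \Big) \ell_v.
\]
The \textbf{total cost} is $\C(x) = I(x) + \Lambda(x)$.
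The \textbf{first-best cost} is $\C^* = \min_x \C(x)$.

\subsection{Solutions}

A \textbf{solution} $\phi$ specifies non-negative liabilities for each possible set $S$ of defaulting agents.
The liabilities sum to $\sum_{v \in S} \ell_v$, and agents outside $S$ pay nothing.
On the chain, $S = \{i,\dots,n\}$ for some \emph{disruptor} $i$ unless $S$ is empty, and we recover the solutions of \citet{GHS2024}.
We then write $d_i$ for the \textbf{direct liability} of $i$, the amount she pays when she is the disruptor.

For a defaulting agent $v$, call the lowest-numbered defaulting member of $A(v)$ the \emph{source} of the loss~$\ell_v$.
This is also the lowest-numbered member of $A(v)$ who fails, as a default by $j \in A(v)$ requires a failure in $A(j) \subseteq A(v) \cap \{1,\dots,j\}$.

\begin{definition}[Fraction solution $\phi^u$] \label{DEF:fraction}
    Let $u \in [0,1]^n$.
    If $v$ defaults and $i$ is the source of $\ell_v$, then $i$ pays $u_i \ell_v$ and $v$ pays $(1-u_i)\ell_v$.
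    In particular, $v$ pays all of $\ell_v$ if she is the source herself.
\end{definition}

It is immediate that $\phi^u$ is a solution.
Table~\ref{TAB:three} illustrates it.
On the chain, equal fractions give the fixed-fraction rules, and $u = (1,\dots,1)$ gives ``disruptor-pays''.

\begin{table}[!htb]
    \centering
    \begin{tabular}{cccc} \toprule
        Disruptor & Agent 1 pays & Agent 2 pays & Agent 3 pays \\ \midrule
        $1$ & $\ell_1 + u_1(\ell_2+\ell_3)$ & $(1-u_1)\ell_2$ & $(1-u_1)\ell_3$ \\
        $2$ & $0$ & $\ell_2 + u_2 \ell_3$ & $(1-u_2)\ell_3$ \\
        $3$ & $0$ & $0$ & $\ell_3$ \\ \bottomrule
    \end{tabular}
    \caption{The solution $\phi^u$ on a chain of three agents.}
    \label{TAB:three}
\end{table}

\subsection{Robustness}

The designer knows the network and the losses, but not the technologies.
She commits to a \textbf{lottery}, a probability distribution over solutions.
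A single solution is a degenerate lottery.
The technologies are fixed independently of the draw.
A solution $\phi$ is drawn and announced, and the agents then invest simultaneously.
They are risk neutral, and each minimizes her investment plus her expected liability.
Until Subsection~\ref{SUB:private}, the agents know each other's technologies.
Every solution that we evaluate induces a unique equilibrium $x^\phi$ (Proposition~\ref{PR:game}).

\begin{definition}[Robustness] \label{DEF:robust}
    Let $\alpha,\beta \geq 1$.
    A lottery is \textbf{$(\alpha,\beta)$-robust} if, for all technologies and each profile $y$,
    \[
        \E \, \C(x^\phi) \leq \alpha I(y) + \beta \Lambda(y).
    \]
    It \textbf{guarantees} $\rho$ if it is $(\rho,\rho)$-robust, that is, if $\E\,\C(x^\phi) \leq \rho\, \C^*$ for all technologies.
\end{definition}

Our proposal is the following family of lotteries, which do not even depend on the losses.

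\begin{definition}[Random fractions $\mu^\kappa$] \label{DEF:lottery}
    Let $\kappa > 0$.
    Draw $U_1,\dots,U_n$ independently and uniformly from $[0,1]$, set $u_i = \min\{U_i/\kappa, 1\}$, and announce $\phi^u$.
    The \textbf{uniform lottery} is $\mu^1$.
\end{definition}

\section{Strategic preparatory investments} \label{SECT:game}

\subsection{The game}

We start with a single agent who must pay $D \geq 0$ if she fails.
We call $D$ her \emph{exposure}.
Her minimal cost is
\[
    m_i(D) = \min_{x_i \geq 0} \big( x_i + q_i(x_i) D \big).
\]
The minimizer $\xi_i(D)$ is unique and lies in $[0,D]$.
It is continuous in $D$ and positive for $D > 0$.
Let $Q_i(D) = q_i(\xi_i(D))$ be the resulting probability of failure.
As a minimum of non-decreasing affine functions, $m_i$ is non-decreasing and concave, with $m_i(0) = 0$.
Moreover, $Q_i(D)$ is a supergradient of $m_i$ at~$D$.
Hence, $Q_i$ is non-increasing and
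\begin{equation} \label{EQ:envelope}
    m_i(D) = \int_0^D Q_i(t) \, dt.
\end{equation}

Now fix a profile $x$.
For $i \in A(v)$, let $r_{iv}$ be the probability that no member of $A(v)$ with a number below $i$ fails.
Define also agent $i$'s \emph{own stake} $a_i$ and \emph{downstream stake} $h_i$:
\begin{equation} \label{EQ:stakes}
    r_{iv} = \prod_{j \in A(v),\, j < i} p_j(x_j),
    \qquad
    a_i = r_{ii} \ell_i,
    \qquad
    h_i = \sum_{v \neq i \,:\, i \in A(v)} r_{iv} \ell_v.
\end{equation}
These depend only on $x_1,\dots,x_{i-1}$.
Agent $i$ is the source of $\ell_v$ with probability $r_{iv} q_i(x_i)$.
As each incurred loss has exactly one source,
\begin{equation} \label{EQ:loss}
    \Lambda(x) = \sum_i q_i(x_i) (a_i + h_i).
\end{equation}

\begin{proposition} \label{PR:game}
    Each fraction solution on each network, and each solution on the chain, induces a dominance-solvable game.
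    The unique equilibrium is given recursively by $x_i = \xi_i(a_i + u_i h_i)$ in the first case and by $x_i = \xi_i \big( d_i \prod_{j<i} p_j(x_j) \big)$ in the second.
\end{proposition}

\begin{proof}
    Under $\phi^u$, the expected cost to agent $i$ is
    \[
        x_i + q_i(x_i)(a_i + u_i h_i) + \sum_{j \in A(i),\, j < i} r_{ji} \, q_j(x_j) (1-u_j) \ell_i.
    \]
    The stakes and the last sum depend only on $x_1,\dots,x_{i-1}$.
    Once these investments are fixed, $\xi_i(a_i+u_ih_i)$ strictly dominates every other investment of~$i$.
    Eliminating in the order $1,\dots,n$ leaves one profile.
    For a general solution on the chain, the expected cost to $i$ is $x_i + q_i(x_i) d_i \prod_{j<i} p_j(x_j)$ plus a term that depends only on $x_1,\dots,x_{i-1}$, and the same argument applies.
\end{proof}

The next lemma compares the losses at two profiles.
The true marginal harm from $i$'s failure is $a_i + g_i$ for some $g_i$ that depends on the reliability of later agents.
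The designer cannot compute $g_i$, but it always lies between $0$ and~$h_i$.

\begin{lemma} \label{LE:hybrid}
    Let $x$ and $y$ be profiles, and let $a_i$ and $h_i$ be the stakes at~$x$.
    There are numbers $g_i \in [0,h_i]$, depending only on $x_1,\dots,x_{i-1}$ and $y$, such that
    \[
        \Lambda(x) - \Lambda(y) = \sum_i \big( q_i(x_i) - q_i(y_i) \big) (a_i + g_i).
    \]
\end{lemma}

\begin{proof}
    Move from $y$ to $x$ by replacing $y_i$ with $x_i$ in the order $i = 1,\dots,n$.
    Step $i$ changes $\Lambda$ by
    \[
        \big( q_i(x_i) - q_i(y_i) \big) \sum_{v \,:\, i \in A(v)} r_{iv} \ell_v \prod_{j \in A(v),\, j > i} p_j(y_j).
    \]
    For $v = i$ the product is empty and the summand is $a_i$.
    Let $g_i$ be the total of the other summands.
    As each product lies in $[0,1]$, we have $0 \leq g_i \leq h_i$.
\end{proof}

\subsection{Random fractions}

We now prove the main result.

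\begin{theorem} \label{TH:lottery}
    For each network, all losses, and each $\kappa > 0$, the lottery $\mu^\kappa$ is $(1+\kappa,\, 1+1/\kappa)$-robust.
    In particular, under the uniform lottery and for all technologies,
    \[
        \E\,\C(x^\phi) \leq 2\, \C^*.
    \]
\end{theorem}

The core is an inequality for a single agent, so we drop the index~$i$.
It must hold for every value of the unknown~$g$.
The case $g = h$ limits underinvestment when later agents are reliable.
The case $g = 0$ limits wasted investment when they are not.

\begin{lemma} \label{LE:single}
    Let $\kappa > 0$, $a \geq 0$, and $0 \leq g \leq h$.
    Let $u = \min\{U/\kappa,1\}$ with $U$ uniform on $[0,1]$, and write $x = \xi(a+uh)$ and $Q = Q(a+uh)$.
    For each investment $y \geq 0$, with $q' = q(y)$,
    \begin{equation} \label{EQ:single}
        \E \Big[ x - \frac{1}{\kappa} Q (a+h) + \Big( 1 + \frac{1}{\kappa} \Big) (Q - q')(a+g) \Big] \leq (1+\kappa)\, y.
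    \end{equation}
\end{lemma}

\begin{proof}
    Let $\beta = 1 + 1/\kappa$, $\bar u = \min\{1,1/\kappa\}$, and $b = a + \bar u h$.
    If $b = 0$, then $a = h = x = 0$ and there is nothing to prove, so let $b > 0$.
    The fraction $u$ has density $\kappa$ on $[0,\bar u)$, and any remaining mass is at~$1$.
    By \eqref{EQ:envelope},
    \begin{equation} \label{EQ:key}
        \E \big[ h Q \one\{u<1\} \big] = \kappa \int_0^{\bar u} h\, Q(a+th) \, dt = \kappa \big( m(b) - m(a) \big).
    \end{equation}
    Moreover, as $u \leq \bar u$,
    \begin{equation} \label{EQ:cost}
        x + Q (a+uh) = m(a+uh) \leq m(b).
    \end{equation}
    The left side of \eqref{EQ:single} is affine in $g$, so it suffices to check $g = 0$ and $g = h$.

    \textsc{Case $g = 0$:}
    The left side is $\E[x + Qa] - \E[hQ]/\kappa - \beta q' a$.
    By \eqref{EQ:cost}, $\E[x+Qa] \leq m(b)$.
    By \eqref{EQ:key}, $\E[hQ]/\kappa \geq m(b) - m(a)$.
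    Hence, the left side is at most
    \[
        m(a) - \beta q' a \leq y + q'a - \beta q'a \leq y.
    \]

    \textsc{Case $g = h$:}
    The left side is $\E[x + Q(a+h)] - \beta q'(a+h)$.
    By \eqref{EQ:cost},
    \[
        x + Q(a+h) \leq m(b) + (1-u)hQ \leq m(b) + hQ\one\{u<1\}.
    \]
    Taking expectations and using \eqref{EQ:key},
    \begin{equation} \label{EQ:full}
        \E \big[ x + Q(a+h) \big] \leq m(b) + \kappa \big( m(b) - m(a) \big).
    \end{equation}
    By concavity, $m(a) \geq (a/b)\, m(b)$, so $m(b) - m(a) \leq (\bar u h/b)\, m(b)$.
    Also, $m(b) \leq y + q'b$ and $\bar u h \leq b$.
    Therefore, the right side of \eqref{EQ:full} is at most
    \[
        \Big( 1 + \frac{\kappa \bar u h}{b} \Big) (y + q'b)
        \leq (1+\kappa)\, y + q' \big( a + (1+\kappa) \bar u h \big)
        \leq (1+\kappa)\, y + \beta q'(a+h).
    \]
    The last step uses $(1+\kappa)\bar u \leq (1+\kappa)/\kappa = \beta$.
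\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:lottery}]
    Fix the technologies and a profile~$y$.
    Let $x$ be the equilibrium under the drawn solution $\phi^u$, and let $g_i$ be as in Lemma~\ref{LE:hybrid}.
    By Proposition~\ref{PR:game}, the investments $x_1,\dots,x_{i-1}$ are functions of $u_1,\dots,u_{i-1}$.
    So are $a_i$, $h_i$, and $g_i$, which are therefore independent of~$u_i$.
    As $x_i = \xi_i(a_i+u_ih_i)$, we may apply Lemma~\ref{LE:single} to agent $i$ conditionally on $u_1,\dots,u_{i-1}$.
    Take expectations and sum over the agents.
    By \eqref{EQ:loss} and Lemma~\ref{LE:hybrid}, the result is
    \[
        \E \Big[ I(x) - \frac{1}{\kappa} \Lambda(x) + \Big( 1 + \frac{1}{\kappa} \Big) \big( \Lambda(x) - \Lambda(y) \big) \Big] \leq (1+\kappa) I(y).
    \]
    This rearranges to $\E\,\C(x) \leq (1+\kappa) I(y) + (1+1/\kappa) \Lambda(y)$.
\end{proof}

\begin{remark}[All-or-nothing precautions]
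    Consider a chain with $\ell_n = 1$ and negligible earlier losses.
    As a limiting case of the model, suppose each agent succeeds for sure if she spends $c < 1$ and fails for sure if she spends nothing.
    The first-best cost is $\min\{nc,1\}$.
    Under disruptor-pays, everyone invests, at the possibly huge cost~$nc$.
    Under the uniform lottery, the agents invest up to the first $i < n$ with $u_i < c$.
    The loss is then incurred with probability at most $\min\{nc,1\}$.
    Expected spending is at most $nc$, and also at most $c\,\big(1 + \sum_{j \geq 1} (1-c)^j\big) = 1$.
    Each component of cost is thus at most the first-best cost.
    \hfill \textit{End of remark}
\end{remark}

\begin{remark}[Choosing $\kappa$]
    Let $x^*$ be efficient.
    The choice $\kappa = \sqrt{\Lambda(x^*)/I(x^*)}$ gives the bound $\C^* + 2\sqrt{I(x^*)\Lambda(x^*)}$.
    A designer who expects one component of cost to dominate can therefore come close to the first-best by adjusting a single number.
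    If her guess is wrong, she still has the guarantee $1 + \max\{\kappa,1/\kappa\}$.
    \hfill \textit{End of remark}
\end{remark}

\subsection{Optimality of the lottery}

We turn to impossibility results, all of which are for the chain.
Normalize $\ell_n = 1$ and let $L = \sum_i \ell_i$.
A lottery induces a joint distribution of the direct liabilities $d_1,\dots,d_n$.
Robustness restricts it in two opposite ways:
a direct liability may rarely be small, but long runs without a small one must also be rare.

\begin{lemma} \label{LE:tests}
    Each $(\alpha,\beta)$-robust lottery on the chain satisfies the following.
    \begin{enumerate}
        \item[(a)] For each agent $i$ and each $c \in (0,1)$, \ $(1-c) \Pr(d_i < c) \leq (\alpha-1)\, c$.
        \item[(b)] For each $c > 0$ and all agents $i_1 < \dots < i_K < n$,
        \[
            1 + c \sum_{j=1}^K \Pr \big( d_{i_1} \geq c, \dots, d_{i_j} \geq c \big) \leq \beta L.
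        \]
    \end{enumerate}
\end{lemma}

\begin{proof}
    For a vector $(c_1,\dots,c_n) \geq 0$, let $\tau$ be the first agent $i$ with $d_i < c_i$, and let $\tau = n+1$ if there is none.
    We claim that
    \begin{equation} \label{EQ:test}
        \E \Big[ \sum_{i < \tau} c_i + \one\{\tau \leq n\} \Big] \leq \min \Big\{ \alpha \sum_i c_i, \ \beta L \Big\}.
    \end{equation}

    Suppose first that $c_i > 0$ and $\Pr(d_i = c_i) = 0$ for each~$i$.
    For $\eta \in (0,1)$, define
    \[
        p_i^\eta(x_i) = (1-\eta) f_\eta(x_i/c_i) + \eta \, \frac{\sqrt{x_i}}{1+\sqrt{x_i}},
        \qquad \text{where} \quad
        f_\eta(z) = \frac{z}{(1+z^{1/\eta})^\eta}.
    \]
    The derivative $f_\eta'(z) = (1+z^{1/\eta})^{-1-\eta}$ is positive and decreasing, and $2^{-\eta} \min\{z,1\} \leq f_\eta(z) \leq \min\{z,1\}$.
    Hence, $p_i^\eta$ is a technology, and it converges uniformly to $\min\{x_i/c_i,1\}$ as $\eta \to 0$.

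    Fix a drawn solution with $d_i \neq c_i$ for all $i$, and let $\eta \to 0$.
    Suppose the equilibrium success probabilities of all agents before $i$ tend to~$1$.
    By Proposition~\ref{PR:game}, agent $i$ then minimizes over $[0,d_i]$ a function that converges uniformly to $x_i + d_i(1 - \min\{x_i/c_i,1\})$.
    This limit has a unique minimizer, namely $c_i$ if $d_i > c_i$ and $0$ if $d_i < c_i$, and her investment converges to it.
    By induction, each $i < \tau$ invests $c_i$ in the limit and succeeds.
    If $\tau \leq n$, then agent $\tau$ fails in the limit and the loss $\ell_n = 1$ is incurred.
    So the lower limit of total cost is at least $\sum_{i<\tau} c_i + \one\{\tau \leq n\}$.

    As for benchmarks, $y = (c_1,\dots,c_n)$ has $I(y) = \sum_i c_i$ and $\Lambda(y) \to 0$, while $y = 0$ has $I(y) = 0$ and $\Lambda(y) = L$.
    Robustness and Fatou's lemma now give \eqref{EQ:test}.

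    Each $d_i$ has at most countably many atoms, so we can let all $c_i$ tend to zero along non-atoms.
    As $\Pr(d_i = 0) \leq \Pr(\tau \leq n) \leq \alpha \sum_j c_j$, we obtain $\Pr(d_i = 0) = 0$.
    For a general vector, approximate its positive coordinates from below and its zero coordinates from above, again along non-atoms.
    The indicators $\one\{d_i < c_i\}$ converge almost surely, so \eqref{EQ:test} follows by bounded convergence.

    For (a), let $c_i = c$ and let all other coordinates be zero.
    Then \eqref{EQ:test} gives $\Pr(d_i < c) + c \Pr(d_i \geq c) \leq \alpha c$, which rearranges to the claim.
    For (b), let $c_{i_1} = \dots = c_{i_K} = c$ and $c_n = 1$, with all other coordinates zero.
    On the left of \eqref{EQ:test}, either the indicator or $c_n$ contributes~$1$.
    In addition, agent $i_j$ contributes $c$ exactly when $d_{i_1},\dots,d_{i_j} \geq c$.
\end{proof}

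If the direct liabilities were independent, (a) and (b) would quickly give the bound that we are after.
The designer may, however, correlate them negatively, so as to space the small liabilities evenly along the chain.
The next proof shows that a long chain always contains a set of agents on which this does not help.

\begin{theorem} \label{TH:optimal}
    Let $\alpha,\beta \geq 1$ and $(\alpha-1)(\beta-1) < 1$.
    There is a chain, with losses, on which no lottery is $(\alpha,\beta)$-robust.
    In particular, for each $\rho < 2$, there is a chain, with losses, on which no lottery guarantees~$\rho$.
\end{theorem}

\begin{proof}
    Increasing $\alpha$ weakens robustness, so we may assume $\alpha > 1$.
    For $c \in (0,1)$, let $\gamma = (\alpha-1)c/(1-c)$.
    As $c \to 0$, we have $\gamma \to 0$ and
    \[
        c \sum_{j \geq 1} (1-\gamma)^j = \frac{(1-c)(1-\gamma)}{\alpha-1} \to \frac{1}{\alpha-1} > \beta - 1.
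    \]
    We can therefore choose $c$ with $\gamma < 1$, then an integer $K$, and then $\varepsilon \in (0,1)$ such that
    \begin{equation} \label{EQ:choice}
        1 + c \sum_{j=1}^K \big( (1-\gamma)^j - 2\varepsilon \big) > \beta (1+\varepsilon).
    \end{equation}

    We use the theorem of \citet{Ramsey1930} in the following form.
    Given $K$, $\varepsilon$, and $\lceil 1/\varepsilon \rceil$ colors, there is an $n$ with this property:
    for every coloring of the subsets of $\{1,\dots,n-1\}$ of size at most $K$, there is a set $M \subseteq \{1,\dots,n-1\}$ with $|M| \geq K^2/\varepsilon$ such that, for each $j \leq K$, all $j$-element subsets of $M$ have the same color.
    Take the chain with this many agents, and positive losses with $\ell_n = 1$ and $L \leq 1+\varepsilon$.

    Suppose some lottery is $(\alpha,\beta)$-robust.
    For a set $J$ of agents, let $\sigma(J) = \Pr(d_i \geq c \text{ for all } i \in J)$.
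    Divide $[0,1]$ into $\lceil 1/\varepsilon \rceil$ intervals of length at most $\varepsilon$, and color $J$ by the interval containing $\sigma(J)$.
    Let $M$ be as above, and let the random variable $W$ be the share of agents in $M$ with $d_i \geq c$.
    By Lemma~\ref{LE:tests}(a), $\E W \geq 1 - \gamma$.

    Fix $j \leq K$ and sample $j$ agents from $M$ uniformly, with replacement and independently of the lottery.
    By Jensen's inequality, the probability that all of them have $d_i \geq c$ is
    \[
        \E W^j \geq (1-\gamma)^j.
    \]
    The probability that some agent is sampled twice is at most $K^2/|M| \leq \varepsilon$.
    Hence, some $j$-element set $J \subseteq M$ has $\sigma(J) \geq (1-\gamma)^j - \varepsilon$.
    As they share a color, \emph{all} $j$-element sets $J \subseteq M$ have $\sigma(J) \geq (1-\gamma)^j - 2\varepsilon$.

    Finally, apply Lemma~\ref{LE:tests}(b) to any $i_1 < \dots < i_K$ in~$M$.
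    It shows that the left side of \eqref{EQ:choice} is at most $\beta L \leq \beta(1+\varepsilon)$, a contradiction.
\end{proof}

Theorems~\ref{TH:lottery} and~\ref{TH:optimal} match:
if $(\alpha-1)(\beta-1) \geq 1$, then $\mu^{\alpha-1}$ is $(\alpha,\beta)$-robust.
Note also that the proof of Lemma~\ref{LE:tests} never uses that liabilities sum to the losses.
As long as agents who deliver pay nothing, neither punitive damages nor an outside insurer can improve on the factor two.

\subsection{Deterministic solutions}

Without randomization, the guarantee must grow with the length of the chain.
Theorem~\ref{TH:deterministic} gives its exact value for every length.

\begin{theorem} \label{TH:deterministic}
    Let $\alpha,\beta \geq 1$ and let $k \geq 1$ be an integer.
    \begin{enumerate}
        \item[(i)] If $\alpha(\beta-1) \geq k$, then the fraction solution with $u_1 = \dots = u_n = 1/\alpha$ is $(\alpha,\beta)$-robust for all losses on each network in which no agent has more than $k$ ancestors.
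        \item[(ii)] If $\alpha(\beta-1) < k$, then there are losses on the chain with $k+1$ agents for which no solution is $(\alpha,\beta)$-robust.
    \end{enumerate}
    In particular, the best guarantee that deterministic solutions can give for all losses on the chain with $n \geq 2$ agents is $(1+\sqrt{4n-3})/2$.
\end{theorem}

\begin{proof}
    For (i), let $x$ be the equilibrium and $y$ any profile.
    Write $q_i = q_i(x_i)$, $q_i' = q_i(y_i)$, and $D_i = a_i + h_i/\alpha$, and let $g_i$ be as in Lemma~\ref{LE:hybrid}.
    As $x_i = \xi_i(D_i)$, we have $(q_i - q_i') D_i \leq y_i - x_i$.
    If $q_i \geq q_i'$, then $a_i + g_i \leq \alpha D_i$ gives
    \[
        x_i + (q_i - q_i')(a_i+g_i) \leq x_i + \alpha (y_i - x_i) \leq \alpha y_i.
    \]
    If $q_i < q_i'$, then
    \[
        x_i + (q_i - q_i')(a_i+g_i) \leq y_i + (q_i' - q_i)(D_i - a_i - g_i) \leq y_i + q_i' h_i/\alpha.
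    \]
    Summing over the agents and using Lemma~\ref{LE:hybrid},
    \[
        \C(x) - \Lambda(y) \leq \alpha I(y) + \frac{1}{\alpha} \sum_i q_i' h_i
        \leq \alpha I(y) + \frac{1}{\alpha} \sum_v \ell_v \sum_{i \in A(v) \setminus \{v\}} q_i'.
    \]
    The inner sum has at most $k$ terms, each of which is at most the probability that $v$ defaults at~$y$.
    Hence, $\C(x) \leq \alpha I(y) + (1 + k/\alpha)\Lambda(y)$, and $1 + k/\alpha \leq \beta$.

    For (ii), let $n = k+1$ and choose positive losses with $\ell_n = 1$ and $\beta L < 1 + k/\alpha$.
    Suppose a solution is $(\alpha,\beta)$-robust.
    If $d_i < 1/\alpha$ for some $i$, then any $c \in (d_i, 1/\alpha)$ violates Lemma~\ref{LE:tests}(a).
    So $d_i \geq 1/\alpha$ for all~$i$.
    Lemma~\ref{LE:tests}(b) with $c = 1/\alpha$ and agents $1,\dots,k$ then gives $1 + k/\alpha \leq \beta L$, a contradiction.

    For the last claim, set $\alpha = \beta = \rho$ and solve $\rho(\rho-1) = n-1$.
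\end{proof}

Thus, fixed-fraction rules are worst-case optimal among all deterministic solutions, including those that depend on the losses in an arbitrary way.
Taking $\alpha = 1$ shows that disruptor-pays guarantees $n$, which matches the examples of \citet{GHS2024}.
With 91 agents, for instance, disruptor-pays guarantees 91, the best deterministic solution guarantees 10, and the uniform lottery guarantees~2.

\begin{remark}[Timing of the draw]
    The fractions must be announced before the agents invest.
    If they are drawn afterwards, risk-neutral agents behave as under the deterministic solution with all fractions equal to $1/2$.
    By Lemma~\ref{LE:tests}(b), its worst-case ratio on the chain is at least $(n+1)/2$.
    \hfill \textit{End of remark}
\end{remark}

\subsection{Private technologies} \label{SUB:private}

Suppose now that the technologies are drawn independently of each other and of the lottery, each from a distribution with finite support.
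Each agent observes her own technology and the announced fractions.
The agents know the distributions, but the designer need not.

Given the fractions, let $\bar p_j$ be agent $j$'s probability of success averaged over her technologies.
Define $r_{iv}$, $a_i$, and $h_i$ as in \eqref{EQ:stakes} with $\bar p_j$ in place of $p_j(x_j)$.
By independence, the proof of Proposition~\ref{PR:game} applies to each type of each agent.
There is a unique Bayesian equilibrium, in which agent $i$ invests $\xi_i(a_i+u_ih_i)$, with $\xi_i$ determined by her realized technology.
The stakes $a_i$ and $h_i$ depend only on $u_1,\dots,u_{i-1}$.
By induction, all investments are positive and $a_i > 0$.

The benchmark is a planner who observes all technologies and can tailor each investment to all of them.
Her cost $\C^*$ is now a random variable.

\begin{theorem} \label{TH:private}
    For each network, all losses, and all independent distributions of private technologies, the expected total cost under the uniform lottery is at most $4\, \E\,\C^*$.
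\end{theorem}

\begin{proof}
    Define
    \[
        s_i = \int_0^1 Q_i(a_i + t h_i) \, dt
        \qquad \text{and} \qquad
        \hat s_i = \frac{m_i(a_i)}{a_i}.
    \]
    Both depend only on $u_1,\dots,u_{i-1}$ and on $i$'s technology.
    By \eqref{EQ:envelope},
    \[
        0 \leq s_i \leq Q_i(a_i) \leq \hat s_i \leq 1
        \qquad \text{and} \qquad
        m_i(a_i+h_i) = a_i \hat s_i + h_i s_i.
    \]
    Let $z_{vv} = r_{vv} \hat s_v$, and let $z_{iv} = r_{iv} s_i$ for each ancestor $i$ of~$v$.
    These numbers lie in $[0,1]$.
    Put
    \[
        Z_v = \sum_{i \in A(v)} z_{iv}
        \qquad \text{and} \qquad
        V_v = 1 - \prod_{i \in A(v)} (1 - z_{iv}).
    \]
    The theorem follows from three inequalities.

    \textsc{Step 1: Expected total cost is at most $2 \sum_v \ell_v\, \E Z_v$.}
    Given the fractions, failures are independent with probabilities $1 - \bar p_i$.
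    As in \eqref{EQ:loss}, expected total cost equals $\E \sum_i \big( x_i + q_i(x_i)(a_i+h_i) \big)$.
    Condition on $u_1,\dots,u_{i-1}$ and $i$'s technology, and apply \eqref{EQ:full} with $\kappa = 1$.
    This bounds expected total cost by
    \[
        2\, \E \sum_i m_i(a_i+h_i) = 2\, \E \sum_i (a_i \hat s_i + h_i s_i) = 2 \sum_v \ell_v\, \E Z_v.
    \]

    \textsc{Step 2: For all realized fractions and technologies, $\sum_v \ell_v V_v \leq \C^*$.}
    Take any profile $y$, let $q_i' = q_i(y_i)$, and write $t^+ = \max\{t,0\}$.
    We have $y_i \geq m_i(D) - q_i' D$ for each exposure~$D$.
    Using $D \in \{0, a_i, a_i+h_i\}$ and then $s_i \leq \hat s_i$,
    \begin{align*}
        y_i &\geq \max \big\{ 0, \ a_i(\hat s_i - q_i'), \ a_i(\hat s_i - q_i') + h_i(s_i - q_i') \big\} \\
        &= a_i (\hat s_i - q_i')^+ + h_i (s_i - q_i')^+
        \geq \sum_{v \,:\, i \in A(v)} \ell_v (z_{iv} - q_i')^+.
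    \end{align*}
    The last inequality holds as $(rs - q')^+ \leq r(s-q')^+$ for $r \in [0,1]$ and $q' \geq 0$.
    On the unit cube, the function $1 - \prod_i (1-z_i)$ has all partial derivatives in $[0,1]$.
    Hence,
    \[
        V_v \leq 1 - \prod_{i \in A(v)} (1-q_i') + \sum_{i \in A(v)} (z_{iv} - q_i')^+.
    \]
    Multiplying by $\ell_v$ and summing gives $\sum_v \ell_v V_v \leq \Lambda(y) + I(y)$.

    \textsc{Step 3: For each $v$, $\E Z_v \leq 2\, \E V_v$.}
    In this step, all indices range over $A(v)$.
    Let $w_i = z_{iv} \prod_{j<i} (1-z_{jv})$.
    Then $\sum_i w_i = V_v$ and $z_{jv} = w_j + z_{jv} \sum_{i<j} w_i$, so
    \begin{equation} \label{EQ:marks}
        Z_v = \sum_i w_i \Big( 1 + \sum_{j>i} z_{jv} \Big).
    \end{equation}
    Let $\mathcal{F}_i$ denote the fractions and technologies of all agents numbered $i$ or lower.
    These determine~$w_i$.
    For $j < v$, the variables $s_j$ and $1 - \bar p_j$ have the same conditional expectation given $\mathcal{F}_{j-1}$, namely $j$'s probability of failure averaged over her fraction and her technology.
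    Moreover, $\mathcal{F}_{j-1}$ determines $r_{jv}$, and $z_{vv} \leq r_{vv}$.
    Hence, for $i < v$,
    \[
        \E \Big[ \sum_{j>i} z_{jv} \,\Big|\, \mathcal{F}_i \Big]
        \leq \E \Big[ \sum_{i<j<v} r_{jv} (1 - \bar p_j) + r_{vv} \,\Big|\, \mathcal{F}_i \Big]
        \leq 1,
    \]
    as the expression inside the second expectation telescopes to $r_{jv}$ for the first $j > i$ in $A(v)$.
    For $i = v$, the sum over $j > i$ is empty.
    Taking expectations in \eqref{EQ:marks} gives $\E Z_v \leq 2\, \E \sum_i w_i = 2\, \E V_v$.
\end{proof}

Theorem~\ref{TH:optimal} applies here too, as the distributions may be degenerate.
The best guarantee with private technologies therefore lies between two and four.
We do not determine its exact value.

\section{Concluding remarks} \label{SECT:conclusion}

We close with two further uses of Theorem~\ref{TH:lottery} and a comment on its scope.

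\subsection{Schedules in place of lotteries}

The guarantee holds in expectation over the draw, and a single draw may perform poorly.
When the same agents trade repeatedly with unchanged technologies, a fixed schedule can replace the lottery.
In period $t$, let $u_i$ be the fractional part of $t\sqrt{\pi_i}$, where $\pi_i$ is the $i$th prime.
These vectors are equidistributed in $[0,1]^n$ \citep{Weyl1916}.
By Proposition~\ref{PR:game}, equilibrium cost is continuous in~$u$.
If the agents play each period's equilibrium, then the long-run average of expected total cost converges to its mean under the uniform lottery, which is at most $2\,\C^*$.
The schedule is written once and never responds to the agents' records.

\subsection{Other forms of joint harm}

The argument also covers several injurers outside any network.
Suppose the set $S$ of failing agents is observed and causes harm $H(S)$ to an outside victim, where $H$ is non-decreasing and submodular and $H(\emptyset) = 0$.
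Write $S_{<i}$ and $S_{>i}$ for the members of $S$ numbered below and above~$i$.
Let each failing agent $i$ pay the fraction $u_i$ of $H(S_{<i} \cup \{i\}) - H(S_{<i})$, and let the victim bear the rest.
Set $a_i = 0$ and
\begin{align*}
    h_i &= \E \big[ H(S_{<i} \cup \{i\}) - H(S_{<i}) \big], \\
    g_i &= \E \big[ H(S_{<i} \cup \{i\} \cup S'_{>i}) - H(S_{<i} \cup S'_{>i}) \big],
\end{align*}
where $S$ and $S'$ are independent sets of failures under the profiles $x$ and~$y$.
Agent $i$'s exposure is $u_i h_i$, and \eqref{EQ:loss} holds by telescoping.
Lemma~\ref{LE:hybrid} holds as well, with $g_i \geq 0$ by monotonicity and $g_i \leq h_i$ by submodularity.
The proof of Theorem~\ref{TH:lottery} uses nothing else, so its guarantees carry over.

\subsection{Scope}

We have assumed that failures are independent and that each agent needs all of her inputs.
With substitute suppliers, harm need not be submodular and Lemma~\ref{LE:hybrid} can fail.
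Our lower bounds concern rules that are announced publicly and without consulting the agents.
They leave open how much can be gained by first eliciting the technologies.

\end{document}
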